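\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\las}{\mathrm{las}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[The second Lasserre bound for equiangular lines]{An explicit certificate for the second Lasserre bound for equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{90C22, 52C17}

\begin{document}

\begin{abstract}
We show that the second level of the Lasserre hierarchy for equiangular lines in $\R^n$ with angle $\arccos\alpha$ is at most $\frac{1+\alpha}{2\alpha}n+O(1)$, for every fixed $\alpha\in(0,1)$. De Laat, Machado, and de Muinck Keizer conjectured this and proved five cases by computer. Our proof consists of expanding the squared norms of two tensors of order four. It also recovers their explicit constants and ranges of dimensions.
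\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many upper bounds in discrete geometry are certified by positive kernels. The linear programming bound of Delsarte, Goethals, and Seidel \cite{DGS} uses pairs of points, the bound of Bachoc and Vallentin \cite{BV} uses triples, and the $k$-point bounds of \cite{LMOV} use larger subsets. De Laat and Vallentin \cite{LV} adapted the Lasserre hierarchy \cite{Lasserre} to geometric packing problems, which gives a sequence of such bounds converging to the true optimum. The kernels are usually found numerically, so it is hard to see how a fixed level behaves as the dimension grows.

In this paper we study that question for equiangular lines. Let $N_\alpha(n)$ be the largest number of lines through the origin of $\R^n$ that pairwise make the angle $\arccos\alpha$. Its study goes back to Lemmens and Seidel \cite{LS}. Bukh \cite{Bukh} showed that it grows linearly in $n$, Balla, Dr\"axler, Keevash, and Sudakov \cite{BDKS} showed that the slope is at most $2$, and Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ} determined the slope. By projecting matrices in the Frobenius inner product, Balla proved $N_\alpha(n)\leq\frac{1+\alpha}{2\alpha}n+O(\sqrt n)$ in an early version of \cite{Balla}, and
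\begin{equation}\label{eq:balla}
N_\alpha(n)\leq\max\left\{\binom{\alpha^{-2}-1}{2},\,2n\right\}
\end{equation}
in a later one. See \cite{GL} for recent developments.

These results give no upper bound on the value $\las_2(n)\geq N_\alpha(n)$ of the second level of the hierarchy. De Laat, Machado, and de Muinck Keizer \cite[Conjecture~1.1]{LMM} conjectured that $\las_2(n)\leq c_\alpha+\frac{1+\alpha}{2\alpha}n$ for $n\geq n_\alpha$, with constants depending only on $\alpha$. Their main result is that this holds, with explicit constants, for $1/\alpha=3,5,7,9,11$. We give a short proof that works for every angle. Throughout we write
\[
a=\frac1\alpha,\qquad b=a^2-1,\qquad \theta=\sqrt{\frac{2b}{3a^2}}.
\]

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, and let $c$ be any number larger than
\[
c_0=\tfrac34a^3(a+1)(1-\theta)^2+\tfrac18(a-8)b.
\]
Then for all sufficiently large $n$,
\begin{equation}\label{eq:main}
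\las_2(n)\leq c+\frac{1+\alpha}{2\alpha}n.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:explicit}
For each row of Table~\ref{table:constants}, inequality \eqref{eq:main} holds with $c=c_\alpha$ for all $n\geq n_\alpha$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{@{}ccccc@{}}
\toprule
$\alpha$ & $c_0$ (rounded) & $c_\alpha$ & $n_\alpha$ & $n_\alpha$ in \cite{LMM}\\
\midrule
$1/3$ & $-0.7$ & $4$ & $13$ & $13$\\
$1/5$ & $13.5$ & $30$ & $87$ & $87$\\
$1/7$ & $69.8$ & $116$ & $261$ & $261$\\
$1/9$ & $204.4$ & $316$ & $850$ & $166018$\\
$1/11$ & $463.4$ & $699$ & $1650$ & $751307$\\
\bottomrule
\end{tabular}
\bigskip
\caption{The constants in Theorem~\ref{thm:explicit}. The values $c_\alpha$ are those of \cite{LMM}.}
\label{table:constants}
\end{table}

Both theorems are statements about the hierarchy; the bounds on $N_\alpha(n)$ implied by the table also follow from \eqref{eq:balla}. The only earlier proof we know for any case of \eqref{eq:main} is the one in \cite{LMM}. It parametrizes invariant kernels through representations of the orthogonal and general linear groups, solves semidefinite programs in dimensions near $10^{100}$, and interpolates and rounds the solutions. Thousands of further programs are solved to reach the listed $n_\alpha$. The proof below needs neither representation theory nor a computer. The only numerical work is for Theorem~\ref{thm:explicit}, where a few explicit formulas are evaluated at nine points.

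We use the same program as \cite{LV,LMM}. A subset of $S^{n-1}$ is \emph{independent} if any two of its elements have inner product $\pm\alpha$. Let $\I_t$ be the space of independent sets with at most $t$ elements, in which the sets of each size form an open and closed subspace. A \emph{positive kernel} on $\I_2$ is a continuous symmetric function $K\colon\I_2\times\I_2\to\R$ whose finite principal submatrices are positive semidefinite. For $S\in\I_4$ put
\[
A_2K(S)=\sum_{\substack{J,J'\in\I_2\\ J\cup J'=S}}K(J,J').
\]
Then $\las_2(n)$ is the infimum of $K(\emptyset,\emptyset)$ over the positive kernels satisfying $A_2K(S)\leq-1$ for $|S|=1$ and $A_2K(S)\leq0$ for $2\leq|S|\leq4$.

The idea is to work with the matrix $M=\sum_{x\in C}xx\tp$ of an independent set $C$. Natural tensors built from pairs of points of $C$ have inner products that involve only $|C|$, $\tr M^3$, and $\tr M^4$. We choose two such tensors so that both traces cancel in a positive combination of their squared norms. What remains is a polynomial in the single variable $|C|$.

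We owe two ideas to earlier work. The tensors were suggested by the numerical observation in \cite[Section~7]{LMM} that the representations labeled $(0,0)$, $(3,1)$, and $(4,0)$ suffice in high dimensions. The simple form of the Gram matrix of the matrices $xx\tp$ is what drives Balla's method \cite{Balla}, and our first square serves as a polynomial substitute for his argument with the top eigenvector. Closed-form certificates for three- and four-point bounds, in dimensions up to about $3a^2$, were found by Yu \cite{Yu} and by Kao and Yu \cite{KY}.

Section~\ref{sec:sos} reduces the problem to finding a sum of squares that depends only on $|C|$, and Section~\ref{sec:tensors} computes the two squares. We prove Theorem~\ref{thm:main} in Section~\ref{sec:asymptotic} and Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}.

\section{Sum-of-squares formulation}\label{sec:sos}

In this section we show how identities valid for all independent sets give feasible kernels. We write $N=|C|$ and regard it as a function of the independent set $C$.

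Call a map $F$ from the independent sets to a Euclidean space \emph{quadratic} if
\[
F(C)=f_0+\sum_{x\in C}f_1(x)+\sum_{x,y\in C}f_2(x,y)
\]
for a vector $f_0$ and polynomial maps $f_1,f_2$. A \emph{sum of squares} is a function of the form $C\mapsto\|F(C)\|^2$ with $F$ quadratic. Taking direct sums shows that these functions form a convex cone. The cone contains the square of every polynomial in $N$ of degree at most two. The first lemma is the usual sum-of-squares reading of the hierarchy; compare \cite{Laurent,LV}.

\begin{lemma}\label{lem:kernel}
Let $\nu\in\R$. If $\nu-N$ is a sum of squares, then $\las_2(n)\leq\nu$.
\end{lemma}

\begin{proof}
Write $\nu-N=\|F\|^2$, and define a continuous map $\phi$ on $\I_2$ by
\[
\phi(\emptyset)=f_0,\quad \phi(\{x\})=f_1(x)+f_2(x,x),\quad \phi(\{x,y\})=f_2(x,y)+f_2(y,x).
\]
Then $K(J,J')=\langle\phi(J),\phi(J')\rangle$ is a positive kernel, and for all $C\in\I_4$,
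\[
\sum_{S\subseteq C}A_2K(S)=\Big\|\sum_{J\subseteq C,\,|J|\leq2}\phi(J)\Big\|^2=\|F(C)\|^2=\nu-|C|.
\]
By induction on $|C|$, the value $A_2K(C)$ is $\nu$ if $C=\emptyset$, is $-1$ if $|C|=1$, and is $0$ otherwise. So $K$ is feasible and $K(\emptyset,\emptyset)=\nu$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $\nu>0$, and let $h$ be a real cubic polynomial such that $Nh(N)$ is a sum of squares. Write $h(\nu+s)=h_0+h_1s+h_2s^2+h_3s^3$ and $g=h_2-\nu h_3$. If
\begin{equation}\label{eq:test}
h_3<0,\qquad h_0<0,\qquad \Delta:=4h_1h_3-g^2\geq0,
\end{equation}
then $\las_2(n)\leq\nu$.
\end{lemma}

\begin{proof}
We have the polynomial identity
\[
(-h_0-\nu h_1)(\nu-N)=Nh(N)-\nu h_0+(N-\nu)^2(-h_1-gN-h_3N^2).
\]
By \eqref{eq:test}, the last factor is a sum of two squares of affine functions of $N$, so the right-hand side is a sum of squares. Moreover $h_1\leq0$, and hence $-h_0-\nu h_1>0$. Now apply Lemma~\ref{lem:kernel}.
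\end{proof}

\section{Two tensors of order four}\label{sec:tensors}

In this section we compute the two squares. From now on we scale all vectors by $\sqrt a$, so that $x\cdot x=a$ and $x\cdot y=\pm1$ for distinct $x,y\in C$. All sums run over $C$. For $x,y\in C$ we have
\begin{equation}\label{eq:powers}
(x\cdot y)^2=1+b\,\delta_{xy},\qquad (x\cdot y)^3=x\cdot y+ab\,\delta_{xy}.
\end{equation}
Put $M=\sum_x xx\tp$ and $D=N+b$. Then
\[
x\tp Mx=D\quad(x\in C),\qquad \tr M=aN,\qquad \tr M^2=ND.
\]
Hence $x'=(aM-DI)x$ is orthogonal to $x$ for each $x\in C$, and the symmetric matrix
\[
W=\sum_x x'x\tp=aM^2-DM
\]
has trace zero. In place of $\tr M^3$ and $\tr M^4$ we use
\[
p=\tr(WM)\qquad\text{and}\qquad q=\tr W^2.
\]
Writing out these traces, and using $W=W\tp$, gives
\begin{equation}\label{eq:pq}
p=\sum_{x,y}(x'\cdot y)(x\cdot y),\qquad q=\sum_{x,y}(x'\cdot y')(x\cdot y)=\sum_{x,y}(x'\cdot y)(x\cdot y').
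\end{equation}
We also have $\sum_x x'\cdot x'=\tr((aM-DI)W)=ap$.

We give $(\R^n)^{\otimes4}$ its standard inner product and identify matrices with elements of $(\R^n)^{\otimes2}$. Let $T=\sum_x x^{\otimes4}$, and let $U_i$ be the same sum with the $i$th factor $x$ replaced by $x'$. By \eqref{eq:powers}, \eqref{eq:pq}, and $x'\cdot x=0$, for $i\neq j$ we have
\begin{equation}\label{eq:UU}
\begin{aligned}
\langle U_i,U_i\rangle&=\sum_{x,y}(x'\cdot y')(x\cdot y)^3=q+a^2bp,\\
\langle U_i,U_j\rangle&=\sum_{x,y}(x'\cdot y)(x\cdot y')(x\cdot y)^2=q,\\
\langle U_i,T\rangle&=\sum_{x,y}(x'\cdot y)(x\cdot y)^3=p.
\end{aligned}
\end{equation}
Since $x'=-bx+\sum_y(a(x\cdot y)y-x)$, the maps $W$ and $U_i$ are quadratic. So are $T$, $NT$, and $M\otimes M$.

\begin{proposition}\label{prop:first}
The functions $p$ and $\frac{nb}{2}p-q$ are sums of squares.
\end{proposition}

\begin{proof}
Let $V=U_1+U_2-U_3-U_4$ and $X=W\otimes I-I\otimes W$. By \eqref{eq:UU} we have $\|V\|^2=4a^2bp$, and $\|X\|^2=2nq$ because $\tr W=0$. The inner product $\langle U_i,X\rangle$ equals $aq$ for $i=1,2$ and $-aq$ for $i=3,4$. Therefore
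\[
\Big\|V-\frac{2a}{n}X\Big\|^2=4a^2bp-\frac{16a^2}{n}q+\frac{8a^2}{n}q=\frac{8a^2}{n}\Big(\frac{nb}{2}p-q\Big).\qedhere
\]
\end{proof}

To motivate the next step, suppose that $M$ had one dominant eigenvalue, close to $N$. Then $q/p$ would be close to $(a-1)N$, and the proposition would bound $N$ by about $(a+1)n/2$. The second square takes the place of this assumption.

Let $\Sym$ be the orthogonal projection onto the symmetric tensors. For symmetric matrices $A,B,A',B'$, averaging over the $24$ permutations of the factors gives
\begin{multline}\label{eq:sym}
6\,\langle\Sym(A\otimes B),A'\otimes B'\rangle\\
=\tr(AA')\tr(BB')+\tr(AB')\tr(BA')+4\tr(AA'BB').
\end{multline}
Put $R=\Sym(M\otimes M)$ and $U=\frac14(U_1+U_2+U_3+U_4)$. Like $T$, these are symmetric tensors.

\begin{proposition}\label{prop:second}
Let $\sigma\in\R$, let $k=k(N)$ be an affine function of $N$, and put
\begin{equation}\label{eq:h}
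h(N)=Dk^2+a^2b(D-k)^2-\theta^2D^3-\frac b3D^2.
\end{equation}
Then $Z=R-(D-k)T-\sigma U$ is quadratic, and
\[
\|Z\|^2=Nh(N)+\Big(\frac{2}{3a^2}+\sigma^2\Big)q+\Big(\frac{4D}{3a^2}+\frac{a^2b\sigma^2}{4}-2\sigma k\Big)p.
\]
\end{proposition}

\begin{proof}
The map $Z$ is a linear combination of the quadratic maps $R$, $NT$, $T$, and $U$. Using $x\tp Mx=D$ we find
\[
\|T\|^2=N(N-1+a^4)=N(D+a^2b),\qquad \langle R,T\rangle=ND^2,\qquad \langle R,U\rangle=Dp.
\]
By \eqref{eq:sym} and $aM^2=W+DM$,
\[
\|R\|^2=\frac{N^2D^2+2\tr M^4}{3}=\frac{N^2D^2}{3}+\frac{2}{3a^2}(q+2Dp+ND^3).
\]
Since $N=D-b$ and $\theta^2=\frac23-\frac{2}{3a^2}$, definition \eqref{eq:h} can be written as
\[
h(N)=\frac{ND^2}{3}+\frac{2D^3}{3a^2}-2(D-k)D^2+(D-k)^2(D+a^2b).
\]
It follows that
\[
\|R-(D-k)T\|^2=Nh(N)+\frac{2}{3a^2}(q+2Dp).
\]
Finally, \eqref{eq:UU} gives $\langle R-(D-k)T,U\rangle=kp$ and $\|U\|^2=q+\frac14a^2bp$.
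\end{proof}

\section{The asymptotic bound}\label{sec:asymptotic}

In this section we choose $\sigma$ and $k$ so that $p$ and $q$ cancel. Put
\[
\nu=c+\frac{a+1}{2}n\qquad\text{and}\qquad d=\nu+b,
\]
so that $\nu$ is the right-hand side of \eqref{eq:main}. If $k(N)=\kappa+\varepsilon(N-\nu)$, then for the polynomial \eqref{eq:h} the numbers in Lemma~\ref{lem:cubic} are
\begin{equation}\label{eq:coeffs}
\begin{aligned}
h_0&=d\kappa^2+a^2b(d-\kappa)^2-\theta^2d^3-\tfrac13bd^2,\\
h_1&=\kappa^2+2\varepsilon d\kappa+2a^2b(1-\varepsilon)(d-\kappa)-3\theta^2d^2-\tfrac23bd,\\
h_3&=\varepsilon^2-\theta^2,\\
g&=2\varepsilon\kappa+a^2b(1-\varepsilon)^2-2\theta^2d+b\big(h_3-\tfrac13\big).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Proposition~\ref{prop:second} take
\[
\sigma=\frac{\theta}{a-1},\qquad k=\theta\Big(\frac{D}{a+1}+\frac{a^2(a+1)}{8}+\frac{an}{2}\Big).
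\]
Since $\frac{2}{3a^2}=\frac{\theta\sigma}{a+1}$ and $\sigma^2=\frac{\theta\sigma}{a-1}$, the coefficient of $q$ is $2a\theta\sigma/b$ and the coefficient of $p$ is $-an\theta\sigma$. Hence
\begin{equation}\label{eq:certificate}
Nh(N)=\|Z\|^2+\frac{2a\theta\sigma}{b}\Big(\frac{nb}{2}p-q\Big),
\end{equation}
which is a sum of squares by Proposition~\ref{prop:first}.

It remains to check \eqref{eq:test} for large $n$. Our choice of $k$ has
\begin{equation}\label{eq:choice}
\varepsilon=\frac{\theta}{a+1},\qquad \kappa=\theta(d-e),\qquad\text{where}\quad e=\frac{a(b+c)}{a+1}-\frac{a^2(a+1)}{8}.
\end{equation}
In particular $h_3<0$. Neither $\varepsilon$ nor $e$ depends on $n$. As $n\to\infty$, \eqref{eq:coeffs} gives
\begin{equation}\label{eq:limit}
\frac{h_0}{d^2}\to a^2b(1-\theta)^2-2\theta^2e-\frac b3=\frac{2a\theta^2}{a+1}(c_0-c)<0.
\end{equation}
Both $h_1/d^2$ and $g/d$ tend to $-2\theta(\theta-\varepsilon)$, so
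\[
\frac{\Delta}{d^2}\to4\theta(\theta-\varepsilon)^2(\theta+2\varepsilon)>0.
\]
Thus Lemma~\ref{lem:cubic} applies for all sufficiently large $n$.
\end{proof}

\section{Explicit ranges of dimensions}\label{sec:explicit}

In this section we prove Theorem~\ref{thm:explicit}, so we take $c=c_\alpha$. By the following lemma, \eqref{eq:test} only has to be checked at the ends of a range of dimensions.

\begin{lemma}\label{lem:interval}
Fix $\varepsilon$, $\rho$, and $\eta$ with $|\varepsilon|<\theta$, $0\leq\rho\leq1$, and $\eta\geq0$, and substitute $\kappa=\rho d-\eta$ in \eqref{eq:coeffs}. Then the numbers $d>0$ satisfying \eqref{eq:test} form an interval.
\end{lemma}

\begin{proof}
The number $h_3$ is a negative constant, and
\[
\frac{h_0}{d^2}=(\rho^2-\theta^2)d-2\rho\eta+\frac{\eta^2}{d}+a^2b\Big(1-\rho+\frac\eta d\Big)^2-\frac b3
\]
is convex in $d$. As polynomials in $d$, the function $g$ is affine, while $h_1$ has degree at most two and constant term $\eta^2+2a^2b(1-\varepsilon)\eta\geq0$. So $\Delta$ has degree at most two and a nonpositive constant term, which makes $\Delta/d^2$ concave in $1/d$.
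\end{proof}

\begin{table}[ht]
\begin{tabular}{@{}rrrrrrrrr@{}}
\toprule
$a$ & $n$ & $d$ & $\kappa$ & $h_0/d^2$ & $h_1/d^2$ & $h_3$ & $g/d$ & $\Delta/d^2$\\
\midrule
$3$ & $13$ & $38$ & $25.788$ & $-0.249$ & $-0.213$ & $-0.556$ & $0.125$ & $0.458$\\
$5$ & $102$ & $360$ & $267$ & $-0.333$ & $-0.470$ & $-0.622$ & $0.106$ & $1.159$\\
$7$ & $360$ & $1604$ & $1219.860$ & $-0.894$ & $-0.616$ & $-0.643$ & $0.003$ & $1.583$\\
$9$ & $850$ & $4646$ & $3562.915$ & $-1.279$ & $-0.677$ & $-0.652$ & $-0.032$ & $1.763$\\
$11$ & $1650$ & $10719$ & $8252.920$ & $-4.190$ & $-0.713$ & $-0.657$ & $-0.052$ & $1.869$\\
\midrule
$5$ & $87$ & $315$ & $222$ & $-0.844$ & $-0.360$ & $-0.639$ & $0.638$ & $0.511$\\
$5$ & $102$ & $360$ & $258$ & $-5.333$ & $-0.524$ & $-0.639$ & $0.392$ & $1.185$\\
$7$ & $261$ & $1208$ & $850$ & $-0.231$ & $-0.360$ & $-0.645$ & $0.844$ & $0.216$\\
$7$ & $360$ & $1604$ & $1180$ & $-31.084$ & $-0.726$ & $-0.645$ & $0.276$ & $1.796$\\
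\bottomrule
\end{tabular}
\bigskip
\caption{Values of \eqref{eq:coeffs}, rounded to three decimals. The upper part uses the parameters \eqref{eq:choice} and the lower part uses \eqref{eq:choice2}. Only the signs of $h_0$, $h_3$, and $\Delta$ are needed.}
\label{table:check}
\end{table}

\subsection{The unbounded ranges}

For $a=3,5,7,9,11$, the number $e$ in \eqref{eq:choice} equals
\[
4.5,\qquad 26.25,\qquad 94.5,\qquad 255.15,\qquad 569.25,
\]
so Lemma~\ref{lem:interval} applies with $\rho=\theta$ and $\eta=\theta e$. Condition \eqref{eq:test} holds for all large $n$ because $c_\alpha>c_0$. By the upper part of Table~\ref{table:check} it also holds for $n=13,102,360,850,1650$, respectively, and hence in all larger dimensions. With \eqref{eq:certificate} and Lemma~\ref{lem:cubic}, this proves Theorem~\ref{thm:explicit} except when $a=5$ and $87\leq n<102$, or $a=7$ and $261\leq n<360$.

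\subsection{The remaining dimensions}

Here we add to $Z$ a multiple of the quadratic map $Q=\Sym(W\otimes I)$. Directly from the definitions, $\langle T,Q\rangle=ap$ and $\langle U,Q\rangle=aq/2$. From \eqref{eq:sym} and $a\tr(M^2W)=q+Dp$ we get
\[
\langle R,Q\rangle=\frac{(a^2N+2D)p+2q}{3a},\qquad \|Q\|^2=\frac{n+4}{6}q.
\]
Thus for $z\in\R$,
\begin{multline}\label{eq:correction}
\|Z+zQ\|^2=\|Z\|^2+2z\Big(ak-\frac{b(2D+a^2)}{3a}\Big)p\\
+\Big(\frac{4z}{3a}-a\sigma z+\frac{n+4}{6}z^2\Big)q.
\end{multline}
Take $\sigma=1/a$ and $z=1/(4a^2)$. Together with Proposition~\ref{prop:second} this gives
\[
Nh(N)=\|Z+zQ\|^2+\beta\Big(\frac{nb}{2}p-q\Big)+\frac{3}{2a}(k-k^*)p,
\]
where
\[
\beta=\frac{n+136a^2+32a+4}{96a^4},\qquad k^*(N)=\frac{2(4a-b)}{9a^2}D+\frac{b(3a-2)}{18}+\frac{abn}{3}\beta.
\]
By Proposition~\ref{prop:first}, $Nh(N)$ is a sum of squares whenever $k-k^*$ is a nonnegative constant. This means that $\varepsilon=2(4a-b)/(9a^2)$ and $\kappa\geq k^*(\nu)$. We choose
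\begin{equation}\label{eq:choice2}
\begin{aligned}
\varepsilon&=-\tfrac{8}{225}, & \kappa&=\tfrac45d-30 &&\text{for } a=5,\ 87\leq n\leq102,\\
\varepsilon&=-\tfrac{40}{441}, & \kappa&=\tfrac56(d-188) &&\text{for } a=7,\ 261\leq n\leq360.
\end{aligned}
\end{equation}
In these two cases $k^*(\nu)$ equals
\[
-\frac{8d}{225}+\frac{52}{3}+\frac{n(n+3564)}{1500}\qquad\text{and}\qquad-\frac{40d}{441}+\frac{152}{3}+\frac{n(n+6892)}{2058},
\]
with $d=3n+54$ and $d=4n+164$, respectively. At the four endpoints, $k^*(\nu)$ is less than $218$, $254$, $849$, and $1174$, while $\kappa$ equals $222$, $258$, $850$, and $1180$. Since $k^*(\nu)$ is convex in $n$ and $\kappa$ is affine in $n$, we have $\kappa\geq k^*(\nu)$ throughout both ranges. Condition \eqref{eq:test} holds at the endpoints by the lower part of Table~\ref{table:check}, and between them by Lemma~\ref{lem:interval}. Lemma~\ref{lem:cubic} now completes the proof of Theorem~\ref{thm:explicit}.\qed

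\end{document}
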